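\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\nn}[1]{\lvert\!|\!|#1|\!|\!\rvert}

\title{Multiple ergodic averages for oscillating sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the sequence $[n\sin n]$ is good for multiple recurrence and mean convergence, which answers a question raised in Frantzikinakis' survey of open problems. For any number of commuting transformations, the averages along this sequence have the same limit as the averages along $n$. For a single transformation we treat polynomial patterns and a much larger class of sequences, which includes $[n^d\sin n]$ and $[n^d\sin(n^2)]$. Oscillating versions of the multidimensional and polynomial Szemer\'edi theorems follow.
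\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's proof of Szemer\'edi's theorem \cite{Fu} and its multidimensional \cite{FK} and polynomial \cite{BL} extensions concern the averages
\begin{equation}\label{E:classical}
\frac1N\sum_{n=1}^N T_1^nf_1\cdots T_\ell^nf_\ell
\qquad\text{and}\qquad
\frac1N\sum_{n=1}^N T^{p_1(n)}f_1\cdots T^{p_\ell(n)}f_\ell .
\end{equation}
Here $(X,\mathcal B,\mu,T_1,\ldots,T_\ell)$ is a \emph{system}: the $T_i$ are commuting invertible measure preserving transformations of a standard probability space. The $f_i$ are bounded, and the $p_i$ are \emph{integer polynomials}, meaning $p_i(\Z)\subseteq\Z$. Both averages converge in $L^2(\mu)$, the first by Tao \cite{T} and the second by Host and Kra \cite{HK2} and Leibman \cite{L2}. All limits of functions below are in $L^2(\mu)$ unless we say otherwise.

One would like to know which sequences can replace $n$ in \eqref{E:classical}. For smooth sequences that do not oscillate, such as $[n^{3/2}]$, much is known; see \cite{FW,F2}, and \cite{FKu} for two commuting transformations. The proofs start with Bergelson's PET induction \cite{Be}, which needs some iterated difference of the sequence to be almost constant. For $n\sin n$ this fails, since every iterated difference with fixed steps still has amplitude of order $n$. Frantzikinakis singles out this sequence in \cite{F4} as one that calls for a different approach.

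\begin{problem}[cf.\ \cite{F4}]\label{P:main}
Is $[n\sin n]$, or more generally $[n^d\sin n]$, good for multiple recurrence and for mean convergence of multiple ergodic averages?
\end{problem}

The answer is yes. For the first sequence we allow commuting transformations and any irrational frequency.

\begin{theorem}\label{T:comm}
Let $\psi\colon\T\to\R$ be real analytic and non-constant, let $\alpha$ be irrational, and put $a(n)=n\psi(n\alpha)$. For every system $(X,\mathcal B,\mu,T_1,\ldots,T_\ell)$ and all $f_1,\ldots,f_\ell\in L^\infty(\mu)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^\ell T_i^{[a(n)]}f_i
=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^\ell T_i^{n}f_i .
\]
\end{theorem}

For a single transformation we allow general amplitudes and polynomial phases. A vector $\alpha\in\R^k$ has \emph{finite type} if, for some $\tau$, we have $\|\kappa\cdot\alpha\|\gg|\kappa|^{-\tau}$ for all non-zero $\kappa\in\Z^k$.

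\begin{definition}\label{D:osc}
An \emph{amplitude} is a smooth function $g\colon[1,\infty)\to(0,\infty)$ such that $g(x)\to\infty$, $xg'(x)/g(x)$ has a finite limit $\rho$, and $x^ig^{(i)}(x)=O_i(g(x))$ for all $i$.

A \emph{phase} is a tuple $Q=(Q_1,\ldots,Q_k)$ of non-constant real polynomials such that, for each degree, the leading coefficients of the $Q_l$ of that degree form a vector of finite type.

Given $g$, $Q$ and real analytic functions $\psi_j\colon\T^k\to\R$, put
\begin{equation}\label{E:osc}
a(n)=\sum_{j=0}^J g(n)^j\,\psi_j(Q(n)).
\end{equation}
The \emph{order} of \eqref{E:osc} is the largest $j$ for which $\psi_j$ is non-constant, or $0$ if there is none. We call $a$ \emph{oscillating} if its order is positive. Several such expressions, with the same $g$ and $Q$, are \emph{independent} if all their non-trivial real linear combinations are oscillating.
\end{definition}

\begin{example}
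The number $1/(2\pi)$ has finite type by Mahler's theorem \cite{M}. So $n^c\sin(n^d)$ is oscillating for all $c>0$ and $d\in\N$, and so is $n^5+n\cos n$. The sequences $n\cos n$, $n\sin n$, $n^2\sin n$ and $n\sin(n^2)$ are independent.
\end{example}

\begin{theorem}\label{T:poly}
Let $a$ be an oscillating sequence and let $p_1,\ldots,p_\ell$ be integer polynomials. For every system $(X,\mathcal B,\mu,T)$ and all $f_1,\ldots,f_\ell\in L^\infty(\mu)$,
\begin{equation}\label{E:poly}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^\ell T^{p_i([a(n)])}f_i
=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^\ell T^{p_i(n)}f_i .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:joint}
Let $a_1,\ldots,a_\ell$ be independent oscillating sequences. For every system $(X,\mathcal B,\mu,T)$ and all $f_1,\ldots,f_\ell\in L^\infty(\mu)$,
\begin{equation}\label{E:joint}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\prod_{i=1}^\ell T^{[a_i(n)]}f_i
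=\prod_{i=1}^\ell\E(f_i|\mathcal I(T)).
\end{equation}
\end{theorem}

Our approach comes from Koutsogiannis' work \cite{Ko} on \emph{variable polynomials}, whose coefficients change with the length of the average. He reduces their averages to nilsystems by a change of variables and PET induction, and then identifies the limit with the Green--Tao equidistribution theorem. An oscillating sequence becomes a variable polynomial on a progression whose step is tuned to $N$. Fix a large $D$ and choose an integer $q\le\sqrt N$ with $q\equiv(1+o(1))N^{-1/D}$ modulo $2\pi$. For $n\le N$ and bounded $m$,
\[
(n+qm)\sin(n+qm)=\frac nN\cdot\frac{\sin^{(D)}(n)}{D!}\,m^D+(\text{lower powers of }m)+o(1).
\]
The lower coefficients are huge, but the leading one is bounded and its limiting distribution has no atoms. The theorems of \cite{Ko} assume that all coefficients are bounded, so we prove the versions that we need.

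We end with other related work. Equidistribution modulo $1$ of oscillating sequences, which governs the averages of $T^{[a(n)]}f$, was studied by Berend, Boshernitzan and Kolesnik \cite{BK,BBK}. Daskalakis \cite{D} recently proved pointwise convergence of these single averages for $a(n)=P(n)\psi(n\alpha)$, under a Diophantine condition that depends on the degree of the polynomial $P$. We know of no earlier result for two or more functions. Variable polynomials with fixed leading coefficients were used for Hardy sequences in \cite{FW,F2}. Our PET argument is modelled on those papers and on \cite{Ko}. The treatment of integer parts on nilmanifolds is from \cite{F1}, and the use of extensions in Theorem~\ref{T:comm} is due to Austin \cite{A} and Host \cite{H}.

\subsection*{Notation}
We write $[x]$, $\{x\}$ and $\|x\|$ for the integer part, the fractional part and the distance to $\Z$. Also $\T=\R/\Z$, $e(x)=e^{2\pi ix}$, $I_N=\{1,\ldots,N\}$, and $\E_{n\le N}$ is the average over $I_N$. The mean $\lim_N\E_{n\le N}\phi(n)$ of a sequence is denoted by $\mathsf m(\phi)$. We put $Tf=f\circ T$, and $\mathcal I(T)$ is the $\sigma$-algebra of $T$-invariant sets. In the proofs the $f_i$ are real and bounded by $1$, which is no loss by multilinearity.

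\section{Main results and applications}

We first isolate the property of oscillating sequences that we use.

\begin{definition}
A \emph{sampling} is a sequence of random pairs $(n_N,q_N)\in\Z^2$, on finite probability spaces, such that for each fixed integer $m\ge0$ the total variation distance between the law of $n_N+q_Nm$ and the uniform law on $I_N$ tends to $0$.
\end{definition}

Fix degrees $D_1,\ldots,D_r\ge1$. For $\gamma\in\R^r$, let $\mathcal P_M(\gamma)$ be the set of maps $y\colon I_M\to\R^r$ such that each $y_i$ is uniformly within $1/M$ of a real polynomial of the form $\gamma_im^{D_i}+(\text{lower terms})$. A \emph{variable polynomial with limit $\gamma$} is a sequence $y_M\in\mathcal P_M(\gamma_M)$ with $\gamma_M\to\gamma$. The lower terms are unrestricted.

For non-zero $\lambda\in\R^r$ put
\[
D(\lambda)=\max\{D_i:\lambda_i\neq0\},\qquad
\lambda*\gamma=\sum_{i:\,D_i=D(\lambda)}\lambda_i\gamma_i .
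\]
Thus $\lambda*\gamma$ is the limit of the coefficient of $m^{D(\lambda)}$ in $\lambda\cdot y_M$. A probability measure $\nu$ on $\R^r$ is \emph{diffuse} if $\nu\{\gamma:\lambda*\gamma=c\}=0$ for all $\lambda\ne0$ and $c\in\R$.

\begin{definition}\label{D:lp}
A sequence of maps $b_N\colon\Z\to\R^r$ is \emph{locally polynomial}, of degrees $D_1,\ldots,D_r$, if there are a sampling $(n_N,q_N)$ and random vectors $\gamma_N$ on the same spaces such that:
\begin{itemize}
\item[(i)] $\gamma_N$ converges in law to a diffuse measure $\nu$;
\item[(ii)] for each $M$, the map $m\mapsto b_N(n_N+q_Nm)$ lies in $\mathcal P_M(\gamma_N)$ with probability tending to $1$.
\end{itemize}
\end{definition}

The values of $b_N$ outside $I_N$ play no role, and a single sequence $b$ is viewed as $b_N=b$. Everything that we prove about this notion remains valid when $N$ runs through a subsequence.

\begin{theorem}\label{T:gen1}
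If $a\colon\N\to\R$ is locally polynomial, then \eqref{E:poly} holds for all systems, bounded functions and integer polynomials.
\end{theorem}

\begin{theorem}\label{T:gen2}
Let $b\colon\N\to\R^\ell$ be locally polynomial, let $A\in\mathrm{GL}_\ell(\R)$, and put $(a_1,\ldots,a_\ell)=Ab$. Then \eqref{E:joint} holds for all systems and bounded functions.
\end{theorem}

Proposition~\ref{P:osc} shows that these imply Theorems~\ref{T:poly} and~\ref{T:joint}.

\subsection{Single sequence consequences}

\subsubsection{Recurrence}
The limits along $n$ are positive by \cite{FK} and \cite{BL}, so we obtain the following.

\begin{corollary}\label{C:rec}
Let $B\in\mathcal B$ have positive measure. If $a$ is as in Theorem~\ref{T:comm}, then
\[
\lim_{N\to\infty}\E_{n\le N}\,\mu\big(B\cap T_1^{-[a(n)]}B\cap\dots\cap T_\ell^{-[a(n)]}B\big)>0 .
\]
If $a$ is oscillating and the $p_i$ are integer polynomials with $p_i(0)=0$, then
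\[
\lim_{N\to\infty}\E_{n\le N}\,\mu\big(B\cap T^{-p_1([a(n)])}B\cap\dots\cap T^{-p_\ell([a(n)])}B\big)>0 .
\]
\end{corollary}

\subsubsection{Combinatorics}
Applied to finite rotations, our theorems show that $[a(n)]$ is equidistributed modulo every integer. So $[a(n)]=0$ only on a set of density zero, and Furstenberg's correspondence principle gives:

\begin{corollary}
\emph{(i)} Let $a$ be as in Theorem~\ref{T:comm} and let $v_1,\ldots,v_\ell\in\Z^d$. Every subset of $\Z^d$ of positive upper Banach density contains a set $\{x,x+[a(n)]v_1,\ldots,x+[a(n)]v_\ell\}$ with $[a(n)]\ne0$.

\emph{(ii)} Let $a$ be oscillating and let the $p_i$ be integer polynomials with $p_i(0)=0$. Every subset of $\Z$ of positive upper Banach density contains a set $\{x,x+p_1([a(n)]),\ldots,x+p_\ell([a(n)])\}$ with $[a(n)]\ne0$.
\end{corollary}

\subsection{Multiple sequences consequences}
Theorem~\ref{T:joint} and H\"older's inequality give an explicit bound.

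\begin{corollary}
If $a_1,\ldots,a_\ell$ are independent oscillating sequences and $B\in\mathcal B$, then
\[
\lim_{N\to\infty}\E_{n\le N}\,\mu\big(B\cap T^{-[a_1(n)]}B\cap\dots\cap T^{-[a_\ell(n)]}B\big)\ge\mu(B)^{\ell+1}.
\]
\end{corollary}

\section{Some background material}

\subsection{Averages}
We use van der Corput's inequality in the form of \cite[Lemma~4.6]{F2}: for uniformly bounded vectors $v_{M,m}$ in a Hilbert space,
\begin{equation}\label{E:vdc}
\limsup_M\|\E_{m\le M}v_{M,m}\|^2\le4\limsup_H\E_{h\le H}\limsup_M|\E_{m\le M}\langle v_{M,m+h},v_{M,m}\rangle| .
\end{equation}
It also holds along subsequences of $M$.

\begin{theorem}[Walsh \cite{W}, Zorin-Kranich \cite{Z}]\label{T:W}
For every system, all bounded $f_j$ and all polynomials $p_{ij}\colon\Z^d\to\Z$, the averages of $\prod_j\big(\prod_iT_i^{p_{ij}(n)}\big)f_j$ converge along every F{\o}lner sequence in $\Z^d$. The limit does not depend on the F{\o}lner sequence.
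\end{theorem}

In particular, the limit may be computed over one group of variables at a time, in any order.

\subsection{Factors}
For an ergodic system, the Host--Kra seminorms of a real bounded function are given by
\[
\nn f_1=\Big|\int f\,d\mu\Big|,\qquad
\nn f_{k+1}^{2^{k+1}}=\lim_H\E_{h\le H}\nn{f\cdot T^hf}_k^{2^k}.
\]

\begin{theorem}[Host and Kra \cite{HK}]\label{T:HK}
An ergodic system has a factor $\mathcal Z$, the nilfactor, which is an inverse limit of ergodic nilsystems and such that $\E(f|\mathcal Z)=0$ implies $\nn f_k=0$ for all $k$.
\end{theorem}

For commuting $R_1,\ldots,R_\ell$, Host's box seminorm \cite{H} is given by
\[
\nn f_{R_1,\ldots,R_\ell}^{2^\ell}=\lim_H\E_{h\in I_H^\ell}\int\prod_{\epsilon\in\{0,1\}^\ell}R_1^{\epsilon_1h_1}\cdots R_\ell^{\epsilon_\ell h_\ell}f\,d\mu .
\]
If $\ell\ge2$, this is the mean over $h$ of the non-negative numbers $\nn{f\cdot R_\ell^hf}_{R_1,\ldots,R_{\ell-1}}^{2^{\ell-1}}$. Restricting $h$ to multiples of $b\in\N$, and doing the same for each $R_i$ in turn, we get
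\begin{equation}\label{E:powers}
\nn f^{2^\ell}_{R_1^b,\ldots,R_\ell^b}\le b^\ell\,\nn f^{2^\ell}_{R_1,\ldots,R_\ell}\qquad(\ell\ge2).
\end{equation}

\begin{theorem}[Host \cite{H}]\label{T:magic}
Every system $(X,\mathcal B,\mu,R_1,\ldots,R_\ell)$ has an extension in which $\E(f|\mathcal I(R_1)\vee\dots\vee\mathcal I(R_\ell))=0$ implies $\nn f_{R_1,\ldots,R_\ell}=0$.
\end{theorem}

\subsection{Nilmanifolds}\label{S:nil}
A nilmanifold is a quotient $G/\Gamma$ of a nilpotent Lie group by a discrete cocompact subgroup, and a nilsystem is a translation on it. A \emph{basic nilsequence} is a sequence $\phi(n)=F(c^nx)$, $n\in\Z$, with $c\in G$, $x\in G/\Gamma$ and $F$ continuous. A \emph{nilsequence} is a uniform limit of basic ones.

We use three facts from \cite{L1}. Nilsequences have means. Every basic nilsequence has a representation with $G$ connected and simply connected and $x=\Gamma$. For continuous $F_i$ and integer polynomials $p_i$, the sequence $\prod_iF_i(c^{p_i(n)}x)$ is a basic nilsequence.

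If $G$ is connected and simply connected, then $(c^t\Gamma)_{t\ge0}$ is equidistributed in a nilmanifold $G'\Gamma/\Gamma$, where $G'$ is a closed, connected, simply connected subgroup containing all $c^t$; see \cite{R}.

\begin{theorem}[Frantzikinakis \cite{F3}]\label{T:dec}
Let $\Phi(n)=\int\prod_iT_i^nf_i\,d\mu$ for a system and functions bounded by $1$. For every $\varepsilon>0$ there is a nilsequence $\phi$, bounded by $1$, such that the average of $|\Phi-\phi|$ over every sufficiently long interval in $\N$ is at most $\varepsilon$.
\end{theorem}

\section{Finding the characteristic factor}

The next lemma reduces averages along a locally polynomial sequence to averages along variable polynomials.

\begin{lemma}\label{L:transfer}
Let $b_N$ and $\nu$ be as in Definition~\ref{D:lp}. Let $V$ be a bounded map from $\R^r$ to a normed space, and let $V_0$ be a vector. Suppose that for $\nu$-almost every $\gamma$, every variable polynomial $(y_M)$ with limit $\gamma$ satisfies $\E_{m\le M}V(y_M(m))\to V_0$. Then $\E_{n\le N}V(b_N(n))\to V_0$.
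\end{lemma}

\begin{proof}
Define
\[
\Psi_M(\gamma)=\lim_{\eta\downarrow0}\ \sup_{|\gamma'-\gamma|<\eta}\ \sup_{y\in\mathcal P_M(\gamma')}\|\E_{m\le M}V(y(m))-V_0\| .
\]
These functions are upper semicontinuous and uniformly bounded. Choosing almost extremal $y$ with $|\gamma'-\gamma|<1/M$, we see from the hypothesis that $\Psi_M\to0$ almost everywhere. For fixed $M$, the sampling property gives
\[
\E_{n\le N}V(b_N(n))=\E\,\E_{m\le M}V(b_N(n_N+q_Nm))+o(1).
\]
By Definition~\ref{D:lp} and the portmanteau theorem,
\[
\limsup_N\|\E_{n\le N}V(b_N(n))-V_0\|\le\limsup_N\E\,\Psi_M(\gamma_N)\le\int\Psi_M\,d\nu .
\]
Now let $M\to\infty$.
\end{proof}

In an iterate such as $[y]^2$ the rounding error is multiplied by a huge number, so it cannot be treated as a bounded error. We work instead on sets where the rounded sequence satisfies exact polynomial identities.

Let $E_M\subseteq I_M$, and let $u=(u_M)$ with $u_M\colon E_M\to\Z$. We often omit the index $M$. For $h\in\N$, the difference $\Delta_hu(m)=u(m+h)-u(m)$ is defined on $E\cap(E-h)$.

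\begin{definition}\label{D:deg}
We say that $u$ has \emph{degree} $D\ge1$ on $E$ if there is $C\in\N$ such that, for all $M\ge C$ and wherever the differences are defined:
\begin{itemize}
\item[(i)] all differences of $u_M$ of order $D+1$ vanish;
\item[(ii)] $C^{-1}h_1\cdots h_D\le|\Delta_{h_1}\cdots\Delta_{h_D}u_M|\le Ch_1\cdots h_D$ whenever all $h_i\ge C$.
\end{itemize}
A family $u_0,\ldots,u_\ell$ is \emph{nice} if $u_i-u_j$ has a degree for all $i\ne j$.
\end{definition}

Our estimates are trivial if $|E_M|/M\to0$. Otherwise, by repeated pigeonholing, infinitely many $E_M$ contain a parallelepiped of any given dimension with all sides at least $C$. The degree is then unique, and $\deg(u+u')\le\max(\deg u,\deg u')$ whenever all three are defined.

Degrees are preserved by restriction, translation and change of sign. If $u$ and $u'$ have degrees, we also have two rules.
\begin{itemize}
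\item[(a)] If $\deg u>\deg u'$, then $u+u'$ has degree $\deg u$.
\item[(b)] If $\deg u\ge2$ and $h$ is large, then $\Delta_hu$ has degree $\deg u-1$, and $\Delta_hu+u'$ has degree $\max(\deg u-1,\deg u')$.
\end{itemize}
Only the case $\deg u'=\deg u-1$ of (b) needs comment. There the top differences of $\Delta_hu$ have size at least $C^{-1}h\prod h_i$ and those of $u'$ at most $C\prod h_i$, so $h\ge2C^2$ suffices.

\begin{lemma}\label{L:round}
Suppose that for large $M$ the map $w_M\colon E_M\to\Z$ is within $2^{-D-2}$ of a real polynomial of degree $D\ge1$, whose leading coefficient tends to $\gamma\ne0$. If $p$ is an integer polynomial of degree $j\ge1$, then $p(w)$ has degree $jD$.
\end{lemma}

\begin{proof}
A difference of $w$ of order $D+1$ is an integer of size at most $1/2$, so it vanishes. For large $M$ and $h_i$, the ratio of $\Delta_{h_1}\cdots\Delta_{h_D}w$ to $D!\,\gamma h_1\cdots h_D$ lies in $[1/2,2]$.

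Now iterate the rule $\Delta_h(uu')(m)=\Delta_hu(m)\,u'(m+h)+u(m)\,\Delta_hu'(m)$. It expresses a difference of $w^j$ of order $t$ as a sum over all ways of distributing the $t$ steps among the $j$ factors, and only vertices of the original parallelepiped occur. If $t>jD$, every term vanishes. If $t=jD$, the remaining terms have exactly $D$ steps in each factor. They have a common sign and are comparable to $h_1\cdots h_t$. The lower powers of $w$ contribute nothing at this order.
\end{proof}

For the rest of this section the system is ergodic. Given a nice family and a function $f_1$, put
\[
S_M=\sup\ \frac1M\sum_{m\in E_M}\Big|\int\prod_{i=0}^\ell T^{u_i(m)}f_i\,d\mu\Big|,
\]
where the supremum is over all real $f_i$, $i\ne1$, bounded by $1$. We call $u_1$ the \emph{distinguished} member. Subtracting one member from all of them does not change $S_M$, so we may take $u_0=0$.

Choose almost extremal functions $f_i=f_{i,M}$ for $i\neq1$, and replace the absolute values by signs. Cauchy--Schwarz and \eqref{E:vdc} then give
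\begin{equation}\label{E:step}
\limsup_MS_M^2\le4\limsup_H\E_{h\le H}\limsup_MS_{M,h},
\end{equation}
where
\[
S_{M,h}=\frac1M\sum_{m\in E\cap(E-h)}\Big|\int\prod_{i=1}^\ell T^{u_i(m+h)}f_i\cdot T^{u_i(m)}f_i\,d\mu\Big| .
\]
If $u_i$ has degree $1$, then by Definition~\ref{D:deg}(i) the function $\Delta_hu_i$ equals a constant $c_i(h,M)$ on $E\cap(E-h)$. The two factors with index $i$ then \emph{merge} into $T^{u_i(m)}(f_i\cdot T^{c_i(h,M)}f_i)$.

\subsection{The base case}
The change of variables \eqref{E:cov} below plays the role of the one in \cite[Section~4.1]{Ko}.

\begin{proposition}\label{P:linear}
If all $u_i-u_j$, $i\neq j$, have degree $1$ with constant $C$, then
\[
\limsup_MS_M\ll_{C,\ell}\nn{f_1}_{\ell+1}^{2^{-\ell}}.
\]
\end{proposition}

\begin{proof}
We use induction on the number $\ell+1$ of members. If the distinguished member is the only one, the bound is $|\int f_1\,d\mu|=\nn{f_1}_1$.

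For the inductive step, pass to a subsequence of $M$ along which $S_M$ tends to its upper limit $S$. By a diagonal argument we may assume that, for every $h\ge C$, the ratio $|E\cap(E-h)|/M$ has a limit $d(h)$. When $d(h)>0$ we may also assume that $c_1(h,M)$ is eventually a constant $c(h)$, since $|c_1(h,M)|\le Ch$. Put $c(h)=0$ if $d(h)=0$.

Let $\Theta(t)=\nn{f_1\cdot T^tf_1}_\ell^{2^{1-\ell}}$. After merging, $S_{M,h}$ involves only $u_1,\ldots,u_\ell$. The trivial bound and the inductive hypothesis give
\[
\limsup_MS_{M,h}\ll\min\{d(h),\Theta(c(h))\}\le\big(d(h)\Theta(c(h))\big)^{1/2}.
\]
The map $u_1$ takes each value at most $C$ times on $E$. Hence
\begin{equation}\label{E:cov}
\begin{split}
\sum_{h=C}^Hd(h)\Theta(c(h))
&=\lim_M\frac1M\sum_{m\in E}\ \sum_{\substack{C\le h\le H\\ m+h\in E}}\Theta\big(u_1(m+h)-u_1(m)\big)\\
&\le C\sum_{|t|\le CH}\Theta(t).
\end{split}
\end{equation}
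Since $\Theta$ is even, \eqref{E:step} and H\"older's inequality yield
\[
S^4\ll\limsup_H\E_{t\le H}\Theta(t)\le\nn{f_1}_{\ell+1}^{2^{2-\ell}}.\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proposition}\label{P:pet}
For every nice family, $\E(f_1|\mathcal Z)=0$ implies $S_M\to0$.
\end{proposition}

\begin{proof}
Let $D$ be the largest degree of a difference $u_i-u_j$. Some $u_1-u_j$ has degree $D$, so after relabelling we may assume that $u_0=0$ and $\deg u_1=D$. We call such a family normalized.

Two members of degree $j$ are \emph{equivalent} if they coincide or their difference has degree less than $j$. Let $w_j$ be the number of classes of degree $j$. We use induction over normalized families on the \emph{type} $(\ldots,w_2,w_1)$, ordered lexicographically starting from the highest degree. The case $D=1$ is Proposition~\ref{P:linear}.

Let $D\ge2$. Among $u_1,\ldots,u_\ell$ choose a member $u_*$ of least degree which is not equivalent to $u_1$. If there is none, then all these members are equivalent to $u_1$, and we take $u_*=u_1$. For fixed large $h$, after merging, the iterates in $S_{M,h}$ are
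\[
u_i\quad(1\le i\le\ell),\qquad u_i(\cdot+h)\quad(\deg u_i\ge2).
\]
This family is nice by rule (b), because $u_i(\cdot+h)-u_j=\Delta_hu_i+(u_i-u_j)$.

Subtract $u_*$ from every member and distinguish $u_1(\cdot+h)-u_*$, which still carries the function $f_1$. If $u_*\ne u_1$, this member has degree $D$. If $u_*=u_1$, it has degree $D-1$ and no member has larger degree. So the new family is normalized.

Let $j=\deg u_*$. A member $u_i(\cdot+h)$ is equivalent to $u_i$. So the number of classes of each degree greater than $j$ is unchanged. In degree $j$ the class of $u_*$ disappears and no class is created. The type has therefore decreased, and $S_{M,h}\to0$ for all large $h$. The claim follows from \eqref{E:step}.
\end{proof}

\begin{proposition}\label{P:char}
Suppose that $\E(f_i|\mathcal Z)=0$ for some $i$. Then the averages in Theorem~\ref{T:gen2} tend to $0$. So do the averages along $[a(n)]$ in Theorem~\ref{T:gen1}, provided that the $p_i$ and their pairwise differences are non-constant.
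\end{proposition}

\begin{proof}
By Lemma~\ref{L:transfer} we may replace the locally polynomial sequence by a variable polynomial $y_M$ with limit $\gamma$, where $\gamma$ avoids a null set of our choice.

For Theorem~\ref{T:gen1}, assume $\gamma\ne0$. Split $I_M$ into a fixed number of sets $E_M$, on each of which $\{y_M\}$ stays in a sufficiently short interval. Lemma~\ref{L:round} applies to $w=[y_M]$, so the family $0,p_1(w),\ldots,p_\ell(w)$ is nice on each set.

For Theorem~\ref{T:gen2}, put $z=Ay_M$ and $z_0=0$. For $i\ne j$ we have $z_i-z_j=\lambda\cdot y_M$ with $\lambda\ne0$, and we assume that $\lambda*\gamma\ne0$ for these finitely many $\lambda$. Split $I_M$ so that every $\{z_i\}$ stays in a short interval. Lemma~\ref{L:round} applies to $[z_i]-[z_j]$, so the family $[z_0],\ldots,[z_\ell]$ is nice on each set.

In both cases take $f_0$ to be the average itself. Its squared $L^2$ norm is then at most the sum of the quantities $S_M$ over the sets of the partition, and Proposition~\ref{P:pet} applies.
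\end{proof}

\section{Equidistribution}

Let $Y=G/\Gamma$ with $G$ connected and simply connected. A \emph{horizontal character} is a continuous homomorphism $G\to\T$ that vanishes on $\Gamma$. A finite sequence in $Y$ is \emph{$\delta$-equidistributed} if the average of every Lipschitz function $F$ along it is within $\delta\|F\|_{\mathrm{Lip}}$ of the Haar integral of $F$. We quote a case of \cite[Theorem~2.9]{GT}.

\begin{theorem}[Green and Tao]\label{T:GT}
Given $Y$, $D$ and $\delta>0$, there are a constant $C$ and a finite set of non-trivial horizontal characters with the following property. Let $x(m)=c_1^{P_1(m)}\cdots c_r^{P_r(m)}$, where $c_i\in G$ and the $P_i$ are real polynomials of degree at most $D$. If $(x(m)\Gamma)_{m\le M}$ is not $\delta$-equidistributed, then some character $\eta$ in the set satisfies $\eta(x(m))=\sum_{j=0}^D\beta_j\binom mj$ with $\|\beta_j\|\le CM^{-j}$ for $1\le j\le D$.
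\end{theorem}

\begin{theorem}\label{T:equi}
Let $b_N\colon\Z\to\R^r$ be locally polynomial, let $A\in\mathrm{GL}_r(\R)$, and put $z_N=Ab_N$. For all nilsequences $\phi_i$ and Riemann integrable functions $\chi_i$ on $\T$,
\[
\E_{n\le N}\prod_{i=1}^r\phi_i([z_{N,i}(n)])\,\chi_i(z_{N,i}(n))\longrightarrow\prod_{i=1}^r\mathsf m(\phi_i)\int_\T\chi_i .
\]
\end{theorem}

\begin{proof}
We may assume that $\phi_i(n)=F_i(c_i^n\Gamma_i)$ on $G_i/\Gamma_i$, with $G_i$ connected and simply connected. On $\T\times G_i/\Gamma_i$ consider the flow $\tilde c_i^{\,t}=(t,c_i^t)$ and the function
\[
\tilde F_i(s,x)=\chi_i(s)F_i(c_i^{-\{s\}}x).
\]
At time $t$ on the orbit of the base point, $\tilde F_i$ takes the value $\chi_i(t)\phi_i([t])$. Let $Y_i$ be the nilmanifold in which this orbit is equidistributed. Its Haar measure projects to Lebesgue measure on $\T$. So $\tilde F_i$ is continuous almost everywhere on $Y_i$, and its integral is $\mathsf m(\phi_i)\int\chi_i$.

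Put $Y=\prod_iY_i$, and for $t\in\R^r$ write $\tilde c^{\,t}=(\tilde c_1^{\,t_1},\ldots,\tilde c_r^{\,t_r})$. The orbit of the base point under this action is dense in $Y$. So every non-trivial horizontal character $\eta$ of $Y$ satisfies $\eta(\tilde c^{\,Ay})=\lambda_\eta\cdot y$ modulo $1$ for some $\lambda_\eta\ne0$. There are countably many $\eta$, and $\nu$ is diffuse. Hence for almost every $\gamma$ all the numbers $\lambda_\eta*\gamma$ are irrational.

Fix such a $\gamma$. Let $y_M$ be a variable polynomial with limit $\gamma$, and let $P_M$ be the tuple of polynomials that approximates it. Suppose that, for some $\delta>0$ and infinitely many $M$, the points $\tilde c^{\,AP_M(m)}$, $m\le M$, are not $\delta$-equidistributed in $Y$. Theorem~\ref{T:GT} gives one $\eta$ that works for infinitely many $M$. Its coefficient $\beta_{D(\lambda_\eta)}$ tends to $D(\lambda_\eta)!\,(\lambda_\eta*\gamma)$ modulo $1$. This number is irrational, which contradicts the bound in Theorem~\ref{T:GT}.

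So the empirical measures of these points tend to Haar measure. The same holds with $y_M$ in place of $P_M$, because the points move by group elements that tend uniformly to the identity. Integrate $\tilde F_1\otimes\dots\otimes\tilde F_r$ and apply Lemma~\ref{L:transfer}.
\end{proof}

In degree one, nilsequences can be replaced by correlations of commuting transformations.

\begin{proposition}\label{P:corr}
Let $b_N\colon\Z\to\R$ be locally polynomial of degree $1$, and suppose that $b_N(n)\ge1$ for all but $o(N)$ values of $n\le N$. Let $\Phi$ be a finite convex combination of sequences as in Theorem~\ref{T:dec}, and let $\chi$ be the indicator of an arc of $\T$. Then
\[
\E_{n\le N}\Phi([b_N(n)])\chi(b_N(n))\to\mathsf m(\Phi)\int_\T\chi .
\]
\end{proposition}

\begin{proof}
The mean of $\Phi$ exists by Theorem~\ref{T:W}. Given $\varepsilon$, take $\phi$ from Theorem~\ref{T:dec}. The claim holds for $\phi$ by Theorem~\ref{T:equi}, and $|\mathsf m(\Phi)-\mathsf m(\phi)|\le\varepsilon$.

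Let $W=|\Phi-\phi|$ on $\N$, and $W=0$ elsewhere. Suppose that $y\in\mathcal P_M(\gamma)$ and $\delta<|\gamma|<1/\delta$. Then $[y]$ takes its values in an interval of length $O(M/\delta)$, and takes each value $O(1/\delta)$ times. For large $M$ it follows that $\E_{m\le M}W([y(m)])\ll\varepsilon\delta^{-2}$. Using the sampling, we obtain
\[
\limsup_N\E_{n\le N}W([b_N(n)])\ll\varepsilon\delta^{-2}+\nu\{\gamma:|\gamma|\notin(\delta,1/\delta)\}.
\]
Let $\varepsilon\to0$ and then $\delta\to0$.
\end{proof}

\section{Proof of main results}

\subsection{A single transformation}
We first construct the tuned progressions. We need the following form of Weyl's inequality (see \cite[Proposition~4.3]{GT}). For each $d$ there is $C$ such that, if $0<\eta<1/2$ and $|\E_{n\le L}e(\sum_{i\le d}c_in^i)|\ge\eta$, then some integer $1\le u\le\eta^{-C}$ satisfies
\begin{equation}\label{E:weyl}
\|uc_i\|\le\eta^{-C}L^{-i}\qquad(1\le i\le d).
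\end{equation}

\begin{lemma}\label{L:tune}
Let $Q$ be a phase and $\xi\in\R^k$. There is $c\in(0,1/2)$ with the following property. If $\delta=\delta_N\to0$ and $\delta\ge N^{-c}$ for large $N$, then there is a sampling $(n,q)=(n_N,q_N)$ with $n\in I_N$, $1\le q\le\sqrt N$ and
\begin{equation}\label{E:tune}
Q(n+qm)\equiv Q(n)+\delta m\,\xi+\delta\,U(\delta m)\pmod{\Z^k}\qquad(m\in\Z).
\end{equation}
Here $U$ is a random $\R^k$-valued polynomial of bounded degree with coefficients bounded by $1$.
\end{lemma}

\begin{proof}
Let $d_l=\deg Q_l$, $Q_{l,i}=Q_l^{(i)}/i!$ and $L=[\sqrt N]$. The non-constant coefficients of $m\mapsto Q(n+qm)$ form a point
\[
\beta(n,q)=\big(Q_{l,i}(n)q^i\big)_{l\le k,\ 1\le i\le d_l}
\]
of a torus. We claim that there is $c_1>0$ such that, for all but $O(N^{1-c_1})$ values of $n\le N$, the sequence $(\beta(n,q))_{q\le L}$ has discrepancy $O(N^{-c_1})$ with respect to boxes.

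Put $K=N^\varepsilon$ with $\varepsilon$ small. Call $n$ bad if $|\E_{q\le L}e(\kappa\cdot\beta(n,q))|\ge1/K$ for some integer vector with $0<|\kappa|_\infty\le K$. If $n$ is not bad, the Erd\H os--Tur\'an--Koksma inequality \cite{KN} bounds the discrepancy by $O(K^{-1/2})$.

If $n$ is bad, choose $i$ such that the $\kappa_{l,i}$ are not all zero. By \eqref{E:weyl}, there is $u\le K^C$ such that
\begin{equation}\label{E:bad}
\|R(n)\|\le K^C/L\le N^{-1/4},\qquad\text{where }R=u\sum_l\kappa_{l,i}Q_{l,i}.
\end{equation}
There are $K^{O(1)}$ such polynomials $R$. The leading coefficient $\lambda$ of $R$ is a non-trivial integer combination, with coefficients $O(K^{C+1})$, of the leading coefficients of the $Q_l$ of one degree. Therefore
\[
\|t\lambda\|\gg(tK^{C+1})^{-\tau}\qquad(t\in\N).
\]
Fix $c_0>0$ small in terms of $C$ and $\tau$, and take $\varepsilon\le c_0$. For large $N$, this lower bound rules out \eqref{E:bad} when $R$ is constant. When $R$ is non-constant, it combines with \eqref{E:weyl} to give $|\E_{n\le N}e(tR(n))|<N^{-2c_0}$ for $1\le t\le N^{c_0}$. By the Erd\H os--Tur\'an inequality, \eqref{E:bad} then holds for $O(N^{1-c_0})$ values of $n$. Summing over $R$, with $\varepsilon$ small in terms of $c_0$, proves the claim.

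Let $B$ be the box given by
\[
\|\beta_{l,1}-\delta\xi_l\|\le\delta^2,\qquad\|\beta_{l,i}\|\le\delta^{i+1}\quad(i\ge2).
\]
If $c$ is small, then $|B|\ge N^{-c_1/2}$. Choose $(n,q)$ uniformly from
\[
\Omega=\{(n,q)\in I_N\times I_L:\beta(n,q)\in B\}.
\]
Then \eqref{E:tune} holds. By the claim, $|\Omega|=(1+o(1))NL|B|$, and the law of $n$ is within $o(1)$ of uniform.

It remains to treat the shifts. We have
\[
\beta_{l,i}(n+q,q)=\sum_{j\ge i}\binom ji\beta_{l,j}(n,q)=\beta_{l,i}(n,q)+O(\delta^{i+2})
\]
on $\Omega$. So $(n+q,q)\in\Omega$ whenever $n\le N-L$ and $\beta(n,q)$ lies in the concentric box obtained by scaling $B$ by $1-C'\delta$, for a suitable constant $C'$. By the claim again, such pairs make up a proportion $1-o(1)$ of $\Omega$. The map $(n,q)\mapsto(n+q,q)$ is injective, so it changes the law of $(n,q)$ by $o(1)$. Iterating it $m$ times shows that we have a sampling.
\end{proof}

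\begin{proposition}\label{P:osc}
If $a_1,\ldots,a_\ell$ are independent oscillating sequences, then $(a_1,\ldots,a_\ell)=Ab$ with $A$ invertible and $b$ locally polynomial. In particular, every oscillating sequence is locally polynomial.
\end{proposition}

\begin{proof}
The definition of an amplitude gives $g(N)=N^{\rho+o(1)}$, and $g(\sigma N)/g(N)\to\sigma^\rho$ locally uniformly for $\sigma>0$. Choose $\xi\in\R^k$ with rationally independent coordinates. Fix an integer
\[
D>(\rho+1)\max(2J,1/c),
\]
and use the sampling of Lemma~\ref{L:tune} with $\delta=g(N)^{-1/D}$. Put $\sigma=n/N$ and $\theta=Q(n)\bmod\Z^k$. By Weyl's theorem, the law of $(\sigma,\theta)$ tends to Lebesgue measure on $[0,1]\times\T^k$.

Let $a$ be as in \eqref{E:osc}, of order $t\ge1$. By \eqref{E:tune}, $a(n+qm)$ is the value at the integer $m$ of the smooth function
\[
G(m)=\sum_{j=0}^Jg(n+qm)^j\,\psi_j\big(\theta+\delta m\xi+\delta U(\delta m)\big).
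\]
Fix $M$ and $\eta>0$. For $\sigma\ge\eta$ and real $m\in[0,M]$ we have, uniformly,
\begin{align*}
\frac{d^i}{dm^i}\,g(n+qm)^j&=O\big(g(N)^jN^{-i/2}\big),\\
\frac{d^i}{dm^i}\,\psi_j\big(\theta+\delta m\xi+\delta U(\delta m)\big)&=\delta^i\big(\partial_\xi^i\psi_j(\theta)+O(\delta)\big).
\end{align*}
Differentiate $G$ exactly $tD$ times. For $j>t$ the function $\psi_j$ is constant, and the term is $O(g(N)^JN^{-D/2})=o(1)$. For $j\le t$, use $N^{-1/2}=o(\delta)$ and $\delta^{tD}=g(N)^{-t}$. The only contribution that does not tend to $0$ has $j=t$, with all derivatives falling on $\psi_t$. Thus
\[
G^{(tD)}(m)=\sigma^{t\rho}\,\partial_\xi^{tD}\psi_t(\theta)+o(1).
\]
By Taylor's theorem, $G$ is within $o(1)$ on $[0,M]$ of a polynomial of degree at most $tD$ whose coefficient of $m^{tD}$ is
\begin{equation}\label{E:lead}
\sigma^{t\rho}\,\partial_\xi^{tD}\psi_t(\theta)/(tD)!\,.
\end{equation}
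The excluded event $\sigma<\eta$ has probability $\eta+o(1)$, and $\eta$ is arbitrary.

The Fourier series of $\psi_t$ shows that $\partial_\xi^{tD}\psi_t$ is non-constant. It is analytic, so its level sets are null. Hence the limiting law of \eqref{E:lead} has no atoms.

Finally, filter the span of $a_1,\ldots,a_\ell$ by order, and choose a basis $b_1,\ldots,b_\ell$ adapted to this filtration. Apply the computation above to each $b_i$, and let $\gamma$ be the vector of the coefficients \eqref{E:lead}. A non-trivial combination of basis elements of order $t$ again has order $t$. So for each $\lambda\neq0$ the quantity $\lambda*\gamma$ has the form \eqref{E:lead} with $\psi_t$ non-constant. The limiting law of $\gamma$ is therefore diffuse.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:gen1} and~\ref{T:gen2}]
By ergodic decomposition and dominated convergence we may assume that $T$ is ergodic. In Theorem~\ref{T:gen1}, combine the factors whose polynomials differ by a constant, and take the factors with constant polynomials out of the average.

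By Proposition~\ref{P:char} we may replace each $f_i$ by $\E(f_i|\mathcal Z)$. The same replacement is valid on the right of \eqref{E:poly}, by Proposition~\ref{P:pet} and Lemma~\ref{L:round} with $w(m)=m$. By Theorem~\ref{T:HK} and approximation, we may then assume that the system is an ergodic nilsystem and that the $f_i$ are continuous.

For Theorem~\ref{T:gen1}, apply Theorem~\ref{T:equi} with $r=1$ to the nilsequence $\phi(n)=\prod_if_i(T^{p_i(n)}x)$. For Theorem~\ref{T:gen2}, apply it to $\phi_i(n)=f_i(T^nx)$, whose mean is $\int f_i\,d\mu$ for almost every $x$. In both cases we take $\chi_i=1$. We obtain the required limit almost everywhere, and hence in $L^2(\mu)$.
\end{proof}

Together with Proposition~\ref{P:osc}, this proves Theorems~\ref{T:poly} and~\ref{T:joint}.

\subsection{Commuting transformations}
Now let $a(n)=n\psi(n\alpha)$ be as in Theorem~\ref{T:comm}. We look for progressions on which $a$ is nearly \emph{linear}, with a slope that is itself locally polynomial of degree one.

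\begin{lemma}\label{L:flat}
Every sequence of integers $N\to\infty$ has a subsequence along which the following holds. For each $\varepsilon>0$ there are a sampling $(n,q)$, with $n$ uniform on $I_N$, and maps $b_N\colon\Z\to\R$ such that:
\begin{itemize}
\item[(i)] $b_N$ is locally polynomial of degree $1$, and $b_N(n)\to+\infty$ in probability;
\item[(ii)] for each $M$, with probability at least $1-\varepsilon-o(1)$,
\begin{equation}\label{E:flat}
|a(n+qm)-a(n)-mb_N(n)|\le\varepsilon m^2\qquad(m\in I_M).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $F(\sigma,\theta)=\sigma\psi(\theta)$ and $\omega_n=(n/N,n\alpha)\in\R\times\T$, so that $a(n)=NF(\omega_n)$. The points $\omega_n$, $n\le N$, become equidistributed in $[0,1]\times\T$. Consider the unimodular lattice
\[
\Lambda_N=\big\{\big(q/\sqrt N,\ (q\alpha-p)\sqrt N\big):p,q\in\Z\big\}.
\]
If $v\in\Lambda_N$ corresponds to $q$, then $\omega_{n+qm}=\omega_n+mv/\sqrt N$. The Hessian of $F$ is
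\begin{equation}\label{E:hess}
F''(\omega)[v,w]=\psi'(\theta)(v_1w_2+v_2w_1)+\sigma\psi''(\theta)v_2w_2 .
\end{equation}

We shall partition $[0,1]\times\T$ into finitely many Jordan measurable cells and assign to each cell a basis $(v_N,w_N)$ of $\Lambda_N$, with two properties.
\begin{itemize}
\item[(A)] On each cell, $v_N$ is bounded, $\sqrt N|v_N|\to\infty$, and both $v_N/|v_N|$ and $v_N\otimes w_N$ converge.
\item[(B)] For large $N$ we have $|F''(\omega)[v_N,v_N]|\le\varepsilon$ on a union of cells of measure at least $1-\varepsilon$.
\end{itemize}
After passing to a subsequence, we are in one of two cases.

\emph{Case 1: the length of a shortest non-zero vector $v_N$ of $\Lambda_N$ tends to $0$.} Use a single cell, and complete $v_N$ to a reduced basis, so that $|v_N||w_N|\le2$. The integers that define $v_N$ satisfy $q\ne0$ and $q\alpha-p\to0$. Since $\alpha$ is irrational, $\sqrt N|v_N|\ge|q|\to\infty$. A further subsequence satisfies (A), and (B) holds for every $\varepsilon$.

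\emph{Case 2: bases of $\Lambda_N$ converge to a basis $(x,y)$ of a lattice $\Lambda$.} For almost every $\omega$ we have
\[
F''(\omega)[v,v]=2\psi'(\theta)\,v_2(v_1+\kappa v_2),\qquad\kappa=\frac{\sigma\psi''(\theta)}{2\psi'(\theta)} .
\]
The law of $\kappa$ is absolutely continuous, because $\psi'$ and $\psi''$ have finitely many zeros. For $v=ix+jy$ we have
\[
v_1+\kappa v_2=(x_1+\kappa x_2)(i+j\zeta),\qquad\zeta=\frac{y_1+\kappa y_2}{x_1+\kappa x_2}.
\]
Thus, for almost every $\omega$, the number $\zeta$ is irrational and not badly approximable. There are then coprime $i,j$, with $j\ne0$, for which $|j|\,|i+j\zeta|$ is arbitrarily small, and for these $v_2=O_\omega(|j|)$.

So the open sets $\{\omega:|F''(\omega)[v,v]|<\varepsilon/2\}$, with $v\in\Lambda$ primitive, cover almost all of $[0,1]\times\T$. Take a grid so fine that the cells contained in one of these sets have total measure at least $1-\varepsilon$. Assign to each such cell a basis of $\Lambda$ that starts with the corresponding $v$, and assign any basis to the other cells. The same integer combinations of the basis of $\Lambda_N$ satisfy (A) and (B).

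\emph{Construction of $b_N$.} Let $\hat v=\lim v_N/|v_N|$ on a cell. The analytic function $F'(\omega)[\hat v]=\hat v_1\psi(\theta)+\hat v_2\sigma\psi'(\theta)$ is not identically zero. Split the cell according to its sign, and replace $v_N$ by $-v_N$ where it is negative. The cells remain Jordan measurable, and (A) and (B) persist.

For $n\in I_N$, let $(v,w)$ be the basis assigned to the cell of $\omega_n$, and let $q$ and $q'$ be the integers that correspond to $v$ and $w$. Define
\[
b_N(n)=\sqrt N\,F'(\omega_n)[v].
\]
This tends to $+\infty$ in probability. By (A), both $|v|$ and $|w|$ are $o(\sqrt N)$. So for fixed $m$ and all but $o(N)$ values of $n$, the points $\omega_{n+qm}$ and $\omega_{n+q'm}$ stay in the cell of $\omega_n$. On these $n$ both shifts are injective. Hence $(n,q)$ and $(n,q')$ are samplings. For these $n$, Taylor's theorem gives
\begin{align*}
a(n+qm)&=a(n)+mb_N(n)+\tfrac12m^2F''(\omega_n)[v,v]+O\big(m^3|v|^3/\sqrt N\big),\\
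b_N(n+q'm)&=b_N(n)+mF''(\omega_n)[v,w]+O\big(m^2|v||w|^2/\sqrt N\big).
\end{align*}
Both error terms tend to $0$. The first formula and (B) prove (ii).

By the second formula, (i) follows once we show that the limiting law of $F''(\omega_n)[v,w]$ has no atoms. On each cell, \eqref{E:hess} converges to a function $c_1\psi'(\theta)+c_2\sigma\psi''(\theta)$. Since $\det(v,w)=\pm1$, we have
\[
(v_1w_2+v_2w_1)^2=1+4(v_1w_1)(v_2w_2).
\]
As $v_1w_1$ is bounded, $(c_1,c_2)\ne(0,0)$. The limit function is thus analytic and non-constant, and its level sets are null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comm}]
It suffices to prove each limit below along the subsequences given by Lemma~\ref{L:flat}.

\emph{Step 1: the case $\ell=1$.} Let $t\ne0$. By Theorem~\ref{T:equi}, the numbers $tb_N(n)$, $n\le N$, become equidistributed modulo $1$. So \eqref{E:flat}, with $\varepsilon=M^{-3}$, gives
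\[
\limsup_N|\E_{n\le N}e(ta(n))|\le\int_\T|\E_{m\le M}e(mx)|\,dx+O_t(1/M)\ll_tM^{-1/2}.
\]
Hence $\E_{n\le N}e(ta(n))\to0$ for all $t\ne0$. In particular $a(n)$ is equidistributed modulo $1$.

Now write $e(t[y])=e(ty)e(-t\{y\})$ and approximate the last factor in $L^1(\T)$ by trigonometric polynomials. This shows that $\E_{n\le N}e(t[a(n)])\to0$ for $t\notin\Z$. The spectral theorem gives the case $\ell=1$.

\emph{Step 2: an estimate on exact progressions.} Let $\ell\ge2$, and put $R_1=T_1$ and $R_j=T_1T_j^{-1}$ for $j\ge2$. Write $V(k)=\prod_iT_i^kf_i$. For $b\in\Z$ define
\[
\Phi_H(b)=\E_{h^0,h^1\in I_H^\ell}\int\prod_{\epsilon\in\{0,1\}^\ell}R_1^{bh_1^{\epsilon_1}}\cdots R_\ell^{bh_\ell^{\epsilon_\ell}}f_1\,d\mu .
\]
This is non-negative, being an average of squares. We claim that for all $k,b\in\Z$ and $L\in\N$,
\begin{equation}\label{E:box}
\|\E_{l\le L}V(k+bl)\|_2^2\le\Phi_H(b)^{1/2^\ell}+2\ell H/L .
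\end{equation}

Let $f_0=\E_{l\le L}V(k+bl)$, so that the left side is $\E_{l\le L}\int f_0V(k+bl)\,d\mu$. Replace $l$ by $l+h_1+\dots+h_\ell$ and average over $h\in I_H^\ell$. This costs at most $2\ell H/L$. Then compose the integrand with $\prod_{j\ge2}T_j^{-bh_j}$. The factor $f_0$ does not depend on $h_1$, and for $j\ge2$ the factor $f_j$ does not depend on $h_j$. The remaining factor is $R_1^{bh_1}\cdots R_\ell^{bh_\ell}T_1^{k+bl}f_1$. One application of Cauchy--Schwarz for each $h_j$ proves \eqref{E:box}.

By Theorem~\ref{T:W}, $\lim_H\Phi_H(b)=\nn{f_1}^{2^\ell}_{R_1^b,\ldots,R_\ell^b}$. The same theorem, in the variables $(b,h^0,h^1)$, allows us to exchange this limit with the mean over $b$. Together with \eqref{E:powers}, this gives
\begin{equation}\label{E:mean}
\nn{f_1}_{R_1,\ldots,R_\ell}=0\quad\Longrightarrow\quad\lim_H\mathsf m(\Phi_H)=0 .
\end{equation}

\emph{Step 3: if $\nn{f_1}_{R_1,\ldots,R_\ell}=0$, then $\E_{n\le N}V([a(n)])\to0$.} Fix positive integers $H,L,S,M$ with $S>4L$ and $M\ge SL$. Apply Lemma~\ref{L:flat} with $\varepsilon=1/(8SM^2)$, using \eqref{E:flat} for $m\le2M$.

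For each $n$, Dirichlet's theorem gives $s=s(n)\in I_S$ with $\|sb_N(n)\|\le1/S$. Put $b'(n)=[sb_N(n)+1/2]$. The sampling property and a shift of $m$ give
\[
\E_{n\le N}V([a(n)])=\E\,\E_{m\le M}\E_{l\le L}V\big([a(n+q(m+sl))]\big)+O(SL/M)+o(1).
\]
When \eqref{E:flat} holds, we have
\[
|a(n+q(m+sl))-a(n+qm)-b'(n)l|\le L/S+8\varepsilon M^2\le2L/S .
\]
If moreover $\|a(n+qm)\|>2L/S$, then
\[
[a(n+q(m+sl))]=[a(n+qm)]+b'(n)l\qquad(l\in I_L).
\]
By Step~1, for each $m$ this extra condition fails with probability $4L/S+o(1)$. So \eqref{E:box} and Jensen's inequality yield
\begin{multline*}
\limsup_N\|\E_{n\le N}V([a(n)])\|_2\\
\le\Big(\big(\limsup_N\E_{n\le N}\Phi_H(b'(n))\big)^{1/2^\ell}+\frac{2\ell H}L\Big)^{1/2}+O\Big(\frac LS+\frac{SL}M\Big).
\end{multline*}

For each fixed $s$, Proposition~\ref{P:corr} applies to $\Phi_H$ and the sequence $sb_N+1/2$. Since $\Phi_H\ge0$,
\[
\E_{n\le N}\Phi_H(b'(n))\le\sum_{s=1}^S\E_{n\le N}\Phi_H\big([sb_N(n)+\tfrac12]\big)\,1_{\|sb_N(n)\|\le1/S}\longrightarrow S\cdot\frac2S\,\mathsf m(\Phi_H).
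\]
The limit $2\,\mathsf m(\Phi_H)$ does not depend on $S$. Let $M$, $S$, $L$ and $H$ tend to infinity in this order, and use \eqref{E:mean}.

\emph{Step 4: induction on $\ell$.} Pass to the extension given by Theorem~\ref{T:magic}, where we set $T_1=R_1$ and $T_j=R_1R_j^{-1}$. We may replace $f_1$ by its conditional expectation on $\bigvee_j\mathcal I(R_j)$ in both averages of the theorem. For the averages along $[a(n)]$ this follows from Step~3, and for those along $n$ it follows from \eqref{E:box} with $b=1$.

By linearity and approximation in $L^2$, we may assume that $f_1=g_1\cdots g_\ell$, with each $g_j$ bounded and $R_j$-invariant. Then
\[
V(k)=g_1\prod_{j=2}^\ell T_j^k(g_jf_j)\qquad(k\in\Z),
\]
and the inductive hypothesis completes the proof.
\end{proof}

\subsection{Closing comments and problems}
In the generality of Definition~\ref{D:osc}, finite type cannot be weakened to irrationality. Take $g(x)=\log\log(x+10)$ and $a(n)=g(n)\sin(2\pi n\alpha)$.

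Suppose first that $\alpha$ is rational. Then $\sin(2\pi n\alpha)$ takes finitely many values, so there are arbitrarily large $t$ with $\|t\sin(2\pi n\alpha)/100\|<10^{-3}$ for all $n$. Choose $N$ with $g(N)=t+o(1)$. Since $g(n)=g(N)+o(1)$ for $N/\log N\le n\le N$, we get
\[
|\E_{n\le N}e(a(n)/100)-1|<1/10
\]
for arbitrarily large $N$. For each $N$ this is an open condition on $\alpha$. By Baire's theorem, it holds infinitely often for a residual set of irrational $\alpha$. For these $\alpha$ the averages of $e([a(n)]/100)$ do not tend to $0$, so \eqref{E:poly} fails for the rotation on $100$ points.

This example does not apply to polynomial amplitudes.

\begin{problem}
Does Theorem~\ref{T:poly} hold for $a(n)=n^d\psi(n\alpha)$ with every irrational $\alpha$?
\end{problem}

The proof of Theorem~\ref{T:comm} uses the linear amplitude in an essential way. For $n^d\psi(n\alpha)$, the quadratic term in the proof of Lemma~\ref{L:flat} acquires a factor $N^{d-1}$, and we no longer obtain nearly linear progressions.

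\begin{problem}
Does the conclusion of Theorem~\ref{T:comm} hold for every oscillating sequence, and in particular for $n^2\sin n$?
\end{problem}

\end{document}
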